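\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[A short proof of $L^2$-contraction of large shocks]{A short proof of
$L^2$-contraction and asymptotic stability of large shocks for scalar viscous
conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vasseur, Wang and Zhang proved a weighted $L^2$-contraction up to a shift,
time-asymptotic stability, and the decay rate $t^{-1/4}$ for small $H^1$
perturbations of arbitrarily large viscous shocks of $u_t+(u^p)_x=u_{xx}$,
$2\le p\le4$. We give a short proof of their theorem, with the same weight and
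the same shift. It uses a single energy estimate, which closes in $L^2$. With
another weight, the same proof covers every non-degenerate viscous shock of
every smooth flux. We also correct a misplaced constant in the decay estimate.
\end{abstract}

\maketitle

\section{Introduction}

We study the stability of viscous shocks of arbitrary amplitude for the Cauchy
problem
\begin{equation}\label{eq}
u_t+f(u)_x=u_{xx},\qquad u(0,x)=u_0(x),\qquad \lim_{x\to\pm\infty}u_0(x)=u_\pm .
\end{equation}
Except in Theorem \ref{T2} and its proof, we assume
\begin{equation}\label{hyp}
f(u)=u^p\ \ (u>0),\qquad 2\le p\le 4,\qquad 0<u_+<u_- .
\end{equation}
Define the shock strength, the shock speed and the reduced flux by
\[
\delta=u_--u_+,\qquad s=\frac{f(u_-)-f(u_+)}{\delta},\qquad
h(v)=f(v)-f(u_\pm)-s(v-u_\pm).
\]
Then $h(u_\pm)=0$ and $h<0$ on $(u_+,u_-)$. The viscous shock is the traveling
wave $U(x-st)$ whose profile solves
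\begin{equation}\label{profile}
U_\xi=h(U)<0,\qquad U(\pm\infty)=u_\pm .
\end{equation}
We fix one such profile; the others are its translates.

The stability theory of scalar viscous shocks begins with Il'in and Oleinik
\cite{IO}. Sattinger \cite{Sa} treated it by spectral methods in weighted
spaces, Matsumura and Nishihara \cite{MN} by weighted energy estimates for the
anti-derivative, and Freist\"uhler and Serre \cite{FS} in $L^1$.

Contraction in $L^2$ is a more delicate property, and it requires a
time-dependent shift. Kang and Vasseur \cite{KV1} obtained it for fluxes close
to the Burgers flux, and showed that without a weight it fails for some convex
fluxes. Weighted contraction ($a$-contraction) for small shocks was established
in \cite{Ka} for convex fluxes and in \cite{KV2} for the barotropic
Navier--Stokes system. Large degenerate shocks of the cubic flux and of nearby
fluxes are studied in \cite{HWZ,KKS}. Blochas and Cheng \cite{BC} showed that,
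for convex fluxes of super-polynomial growth, no weight of fixed shape works for
all amplitudes, and they asked about polynomial fluxes. Vasseur, Wang and Zhang
\cite{VWZ} then settled the case \eqref{hyp} for small $H^1$ perturbations.

The purpose of this paper is to give a simpler proof of their theorem, which we
now state.

\begin{theorem}[{\cite[Theorem 1.1]{VWZ}}]\label{T1}
Assume \eqref{hyp}. There are constants $\epsilon^*,C>0$ with the following
property. Let $x_0\in\RR$, and suppose that $\phi_0:=u_0(\cdot+x_0)-U$ satisfies
$\|\phi_0\|_{H^1}<\epsilon^*$. Then \eqref{eq} has a unique global bounded
classical solution $u$. Let $a$ be the weight \eqref{weight}, let
$X\in C^1([0,\infty))$ be the shift \eqref{shift}, and put
$\widetilde U(t,x)=U(x-st-X(t))$. Then
\begin{equation}\label{contr}
\frac{d}{dt}\int_\RR a(\widetilde U)\,|u-\widetilde U|^2\,dx\le0
\qquad\text{for all }t>0,
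\end{equation}
and
\begin{equation}\label{asym}
\lim_{t\to\infty}\ \sup_{x\in\RR}|u(t,x)-\widetilde U(t,x)|=0,\qquad
\lim_{t\to\infty}\dot X(t)=0 .
\end{equation}
If also $\phi_0\in L^1(\RR)$, then, with $K=1+\|\phi_0\|_{L^1}$,
\begin{equation}\label{decay}
\|u(t)-\widetilde U(t)\|_{L^2}\le
\frac{CK\|\phi_0\|_{L^2}}{K+t^{1/4}\|\phi_0\|_{L^2}} .
\end{equation}
\end{theorem}

\begin{remark}
The weight is bounded above and below, so \eqref{contr} gives
$\|u(t)-\widetilde U(t)\|_{L^2}\le C\|\phi_0\|_{L^2}$. Also, \eqref{asym} gives
$X(t)/t\to0$.
\end{remark}

\begin{remark}\label{Rdecay}
In \cite{VWZ} the right side of the decay estimate is printed as
\[
\frac{C_*\|\phi_0\|_{L^2}}{1+C_*t^{1/4}\|\phi_0\|_{L^2}},\qquad
C_*=C\big(1+\|\phi_0\|_{L^1}+\|\phi_0\|_{H^1}\big).
\]
The constant in the denominator is misplaced: we show in the Appendix that this
bound is false for every choice of $C_*$. Estimate \eqref{decay} has the form
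found in \cite{KV1}, and it implies the printed bound with $C_*$ deleted from
the denominator. This is our only change to the conclusions of \cite{VWZ}.
\end{remark}

The only earlier proof of Theorem \ref{T1} that we know is the one in
\cite{VWZ}. It combines three energy estimates (weighted $L^2$, unweighted
$L^2$, and $H^1$), an $H^1$ local existence theory for a nonlocal equation, and
a sign lemma whose endpoint and interior cases are treated separately. We
simplify it in three ways.

\begin{enumerate}
\item The cubic terms are bounded by the dissipation times the $L^2$ norm of the
perturbation $\phi$; see \eqref{cubic}. So no smallness in $L^\infty$ has to be
propagated. The $H^1$ estimate and the nonlocal existence theory are not needed.
\item We write the quadratic terms in the variable $\psi=a\phi$ from the start.
They become a dissipation plus one potential, which is linear in $1/a$. A fixed
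fraction of the dissipation survives, so the unweighted estimate is not needed.
\item Taylor's formula with integral remainder turns this potential into a
quadratic polynomial in $1/a$. Its minimum gives the sign lemma on the whole
interval $[u_+,u_-]$ at once.
\end{enumerate}

Several ingredients are borrowed. The weight, the shift and the idea of applying
a Poincar\'e inequality to $a\phi$ come from \cite{VWZ}, which builds on
\cite{HWZ}. Our Lemma \ref{Lsign} is equivalent to \cite[Lemma 3.2]{VWZ}, and
the product in \eqref{factor} appears there too. The Poincar\'e inequality is
\cite[Lemma 2.9]{KV2}. Solving for the shift after the solution is known, and
deriving the decay from $L^1$-contraction and Nash's inequality, follow
\cite{KV1}. We prove all these steps below and quote only classical parabolic
theory.

The linearity in $1/a$ also shows that the restriction \eqref{hyp} disappears if
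one is free to change the weight.

\begin{theorem}\label{T2}
Let $u_+<u_-$, and let $f$ be locally Lipschitz on $\RR$ and smooth near
$[u_+,u_-]$. Assume that $h<0$ on $(u_+,u_-)$ and $f'(u_+)<s<f'(u_-)$. For every
sufficiently large $\Lambda$, the conclusions of Theorem \ref{T1} hold with the
weight
\begin{equation}\label{newweight}
a(v)=\frac{\delta L}{1-\Lambda h(v)},\qquad L=\max_{[u_+,u_-]}|f''|,
\end{equation}
and the corresponding shift \eqref{shift}.
\end{theorem}

This includes $f(u)=u^p$ for all $p>1$ and $0<u_+<u_-$. It is consistent with
\cite{BC}, because the shape of the weight depends on the shock. The weight is a
bounded truncation of a multiple of $1/|U_\xi|$, the classical weight that
symmetrizes the linearized operator \cite{Sa}. Theorem \ref{T2} is proved in
Section \ref{Sgen} and is not used in the proof of Theorem \ref{T1}.

\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ for the norm of $L^2(\RR)$.
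Integrals in $\xi$ are over $\RR$ unless a range is shown. Functions of the
state $v$, such as $a$ and $h$, are evaluated at $U(\xi)$ in these integrals,
and a prime denotes $d/dv$. The positive constants $c,C$ do not depend on $t$,
$x_0$ or $u_0$. We often use the inequality
\begin{equation}\label{agmon}
\|\phi\|_{L^\infty}^2\le\|\phi\|\,\|\phi_\xi\|,\qquad \phi\in H^1(\RR).
\end{equation}

\section{Preliminaries and proof of the main result}\label{Smain}

In this section we define the weight and the shift, state the a priori estimate,
and deduce Theorem \ref{T1} from it. By translation we assume $x_0=0$. Fix a
compact interval $I$ that contains $[u_+,u_-]$ in its interior and near which
$f$ is smooth. By \eqref{agmon}, $u_0$ takes values in $I$ if $\epsilon^*$ is
small, and we assume this from now on.

\subsection{Construction of the weight function}
Let $q(v)=(v-u_+)(u_--v)$. As in \cite{VWZ}, set
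\begin{equation}\label{weight}
a(v)=\frac{f(v)-f(u_-)}{v-u_-}-\frac{f(v)-f(u_+)}{v-u_+}
=-\frac{\delta\,h(v)}{q(v)} .
\end{equation}
Since $f$ is smooth and $f''>0$, the function $a$ is smooth and positive on the
closed interval $[u_+,u_-]$.

\subsection{Construction of the shift function}
The solution $u$ does not depend on the shift, so we construct it first.

\begin{proposition}[Global existence]\label{Pexist}
Suppose that $u_0$ takes values in $I$ and $\phi_0\in H^1(\RR)$. Then \eqref{eq}
has a unique global bounded solution $u$. Put $w(t,\xi)=u(t,\xi+st)-U(\xi)$.
\begin{itemize}
\item[(i)] The solution is smooth for $t>0$ and takes values in $I$. The
derivatives $u_t$ and $u_x$ are bounded on $[1,\infty)\times\RR$.
\item[(ii)] If $\phi_0\in L^1$, then $\|w(t)\|_{L^1}\le\|\phi_0\|_{L^1}$.
\item[(iii)] For every $T>0$, we have $w\in C([0,T];H^1)\cap L^2(0,T;H^2)$ and
$w_t\in L^2(0,T;L^2)$.
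\end{itemize}
\end{proposition}

\begin{proof}
Existence, uniqueness, (i) and (ii) are the classical theory of \eqref{eq} for
bounded data: the maximum principle, interior parabolic estimates and
$L^1$-contraction \cite{LSU,Se}. Since $u$ stays in $I$, we may change $f$
outside $I$ so that it is smooth and globally Lipschitz.

For (iii), note that $w_t-w_{\xi\xi}=-g_\xi$ with $g=h(U+w)-h(U)$. The Duhamel
iteration for this equation contracts in $L^2\cap L^\infty$ on time intervals of
a fixed length. Hence $w,g\in C([0,T];L^2)$. The energy estimate for the heat
equation gives $w\in L^2(0,T;H^1)$, so $g_\xi\in L^2(0,T;L^2)$. The $L^2$
regularity of the heat equation with $H^1$ data now gives (iii).
\end{proof}

Define the shift and the perturbation by
\begin{gather}
\dot X(t)=-\frac4{\delta^2}\int a\,U_\xi\,\phi(t,\xi)\,d\xi,\qquad X(0)=x_0,
\label{shift}\\
\phi(t,\xi)=u(t,\xi+st+X(t))-U(\xi).\notag
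\end{gather}
This is the shift of \cite{VWZ}. After the substitution $\xi\mapsto\xi-X$ in the
term containing $u$, the unknown $X$ appears only as a translation of the kernel
$a(U)U_\xi\in W^{1,1}(\RR)$. As $u$ is bounded and continuous, the right side of
\eqref{shift} is bounded, continuous in $t$, and uniformly Lipschitz in $X$.
So \eqref{shift} has a unique solution $X\in C^1([0,\infty))$, and
\begin{equation}\label{Xdot}
|\dot X(t)|\le C\|\phi(t)\|_{L^\infty}\le C .
\end{equation}
The perturbation can be written as
\begin{equation}\label{split}
\phi(t,\xi)=w(t,\xi+X(t))+U(\xi+X(t))-U(\xi),
\end{equation}
so it has the regularity in Proposition \ref{Pexist}(iii). By \eqref{eq} and
\eqref{profile}, it solves
\begin{equation}\label{pert}
\phi_t=\dot X\,(\phi_\xi+U_\xi)+\big(\phi_\xi-h'(U)\phi-N(U,\phi)\big)_\xi ,
\end{equation}
where $N(v,z)=f(v+z)-f(v)-f'(v)z$. The integral in \eqref{contr} equals
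\[
E(t):=\int a\,\phi^2\,d\xi,\qquad\text{and}\qquad
c\|\phi\|^2\le E\le C\|\phi\|^2 .
\]

\begin{proposition}[A priori estimate]\label{Papriori}
The function $E$ is $C^1$. There are constants $\epsilon_0,c_0>0$ such that
\begin{equation}\label{key}
\dot E(t)\le-c_0\|\phi_\xi(t)\|^2\qquad\text{whenever}\quad E(t)\le\epsilon_0 .
\end{equation}
\end{proposition}

We prove this in Section \ref{Sest}. The rest of the present section derives
Theorem \ref{T1} from it.

\subsection{The continuity argument}
Choose $\epsilon^*$ so small that $E(0)<\epsilon_0$. By \eqref{key}, $E$ is
nonincreasing as long as $E\le\epsilon_0$, so it never reaches $\epsilon_0$.
Thus the inequality in \eqref{key} holds for all $t$. This proves \eqref{contr},
and integration gives
\begin{equation}\label{global}
\sup_{t\ge0}\|\phi(t)\|^2+\int_0^\infty\|\phi_\xi\|^2\,dt\le C\|\phi_0\|^2 .
\end{equation}

\subsection{Time-asymptotic behavior}
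By \eqref{agmon} and \eqref{global},
$\int_0^\infty\|\phi(t)\|_{L^\infty}^4\,dt<\infty$. By Proposition
\ref{Pexist}(i) and \eqref{Xdot}, the derivative $\phi_t=u_t+(s+\dot X)u_x$ is
bounded for $t\ge1$. So $t\mapsto\|\phi(t)\|_{L^\infty}$ is Lipschitz on
$[1,\infty)$ and has an integrable fourth power. It therefore tends to zero.
Together with \eqref{Xdot}, this proves \eqref{asym}.

\subsection{Decay estimate}
Let $\phi_0\in L^1$. We first bound $X=X(t)$. Let $J$ be the interval with
endpoints $0$ and $-X$, and let $\kappa=U(-1)-U(1)>0$. Since $U$ is decreasing,
\[
\int_J|U(\xi+X)-U(\xi)|\,d\xi=\int_0^{|X|}\big(U(-r)-U(r)\big)\,dr
\ge\kappa(|X|-1).
\]
By \eqref{split} and Proposition \ref{Pexist}(ii), the left side is at most
$\|\phi_0\|_{L^1}+|X|^{1/2}\|\phi\|$. As $\|\phi\|\le C$, Young's inequality
gives $|X|\le CK$. Since $\|U(\cdot+X)-U\|_{L^1}=\delta|X|$, we conclude from
\eqref{split} that $\|\phi\|_{L^1}\le CK$.

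Next, $\|\phi\|^2\le\|\phi\|_{L^1}\|\phi\|_{L^\infty}$ and \eqref{agmon} give
Nash's inequality $\|\phi\|^6\le\|\phi\|_{L^1}^4\|\phi_\xi\|^2$. Hence
\eqref{key} yields $\dot E\le-cK^{-4}E^3$. As long as $E>0$, this means that
$(E^{-2})^{\textstyle\cdot}\ge cK^{-4}$. Therefore
\[
\|\phi(t)\|\le C\min\big\{\|\phi_0\|,\,Kt^{-1/4}\big\}
\le\frac{2CK\|\phi_0\|}{K+t^{1/4}\|\phi_0\|}.
\]
This is \eqref{decay}, and Theorem \ref{T1} follows. \qed

\section{The uniform-in-time a priori estimate}\label{Sest}

In this section we prove Proposition \ref{Papriori}. Put $m=1/a$, and define the
dissipation and the potential by
\[
D[\psi]=\int m\,\psi_\xi^2\,d\xi
+\frac4{\delta^2}\Big(\int\psi\,U_\xi\,d\xi\Big)^2,
\qquad W=\tfrac12\,(m''h-mh'').
\]
We begin with the Poincar\'e inequality.

\begin{lemma}\label{Lpoinc}
For every $\psi\in H^1(\RR)$, we have
$\displaystyle\int\psi^2|U_\xi|\,d\xi\le\frac\delta2\,D[\psi]$.
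\end{lemma}

\begin{proof}
Write $\psi(\xi)=\Psi(U(\xi))$. The usual formula for the variance reads
\begin{equation}\label{var}
\int\psi^2|U_\xi|\,d\xi-\frac1\delta\Big(\int\psi\,U_\xi\,d\xi\Big)^2
=\frac1\delta\iint_{u_+<v_1<v_2<u_-}\big(\Psi(v_2)-\Psi(v_1)\big)^2\,dv_1\,dv_2 .
\end{equation}
By Cauchy--Schwarz, the integrand on the right is at most
$(v_2-v_1)\int_{v_1}^{v_2}\Psi'(v)^2\,dv$. For fixed $v$, the integral of
$v_2-v_1$ over $u_+<v_1<v<v_2<u_-$ equals $\delta q(v)/2$. By Fubini's theorem
and \eqref{weight}, the right side of \eqref{var} is thus at most
\[
\frac12\int_{u_+}^{u_-}q\,(\Psi')^2\,dv
=\frac12\int\frac{q}{|h|}\,\psi_\xi^2\,d\xi
=\frac\delta2\int m\,\psi_\xi^2\,d\xi .\qedhere
\]
\end{proof}

The energy estimate holds for any smooth positive weight on $[u_+,u_-]$.

\begin{lemma}\label{Lenergy}
The function $E$ is $C^1$, and $\psi=a(U)\phi$ satisfies
\[
\frac12\dot E+D[\psi]+\int W\psi^2|U_\xi|\,d\xi
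\le C\|\phi\|_{L^\infty}\int\phi^2|U_\xi|\,d\xi .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{pert} by $\psi$, integrate by parts, and use \eqref{shift}:
\begin{equation}\label{id}
\begin{aligned}
\frac12\dot E={}&-\frac4{\delta^2}\Big(\int\psi\,U_\xi\,d\xi\Big)^2
-\int\psi_\xi\,(\phi_\xi-h'\phi)\,d\xi\\
&-\frac{\dot X}2\int a'\phi^2\,U_\xi\,d\xi+\int\psi_\xi\,N(U,\phi)\,d\xi .
\end{aligned}
\end{equation}
The right side is continuous in $t$ because $\phi\in C([0,\infty);H^1)$. Hence
$E$ is $C^1$.

Since $\phi=m\psi$ and $U_\xi=h$, we have
$\phi_\xi-h'\phi=m\psi_\xi+(m'h-mh')\psi$. Also $(m'h-mh')'=2W$. One more
integration by parts shows that the first line on the right of \eqref{id} equals
$-D[\psi]-\int W\psi^2|U_\xi|\,d\xi$.

It remains to bound the second line. Its first term has the required bound by
\eqref{Xdot}. For the other term, let $F(v,z)=\int_0^zN(v,r)\,dr$. Then
$\phi_\xi N=F(U,\phi)_\xi-F_vU_\xi$, so
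\[
\int\psi_\xi N\,d\xi=\int\big(a'\phi N-a'F-aF_v\big)\,U_\xi\,d\xi .
\]
Both $U$ and $U+\phi$ lie in $I$, so Taylor's formula gives
$|N|+|N_v|\le C\phi^2$ and $|F|+|F_v|\le C|\phi|^3$. The last integral is
therefore at most $C\int|\phi|^3|U_\xi|\,d\xi$.
\end{proof}

The next lemma is the only place where $p\le4$ is used.

\begin{lemma}\label{Lsign}
We have $W>-2/\delta$ on $[u_+,u_-]$.
\end{lemma}

\begin{proof}
Let $\alpha=v-u_+$ and $\beta=u_--v$, so that $q=\alpha\beta$,
$q'=\beta-\alpha$ and $q''=-2$. From $\delta mh=-q$ we get
$\delta(m'h-mh')=-q'+2qh'/h$. Differentiating, we find for $u_+<v<u_-$
\begin{equation}\label{factor}
\delta W=1+\Big(\frac{qh'}h\Big)'
=\frac{(h-\alpha h')(h+\beta h')}{h^2}+\frac{qf''}{h}.
\end{equation}
Expand $h(u_\pm)=0$ about $v$. This gives $h-\alpha h'=-\alpha^2A$ and
$h+\beta h'=-\beta^2B$, where
\[
A=\int_0^1(1-r)f''(v-r\alpha)\,dr,\qquad B=\int_0^1(1-r)f''(v+r\beta)\,dr .
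\]
Since $q/h=-\delta m$, formula \eqref{factor} becomes
\begin{equation}\label{square}
\delta W=AB\,(\delta m)^2-f''(v)\,\delta m\ \ge\ -\frac{f''(v)^2}{4AB}.
\end{equation}
By continuity, \eqref{square} holds on all of $[u_+,u_-]$.

As $p\ge2$, the function $f''$ is nondecreasing, so $B\ge f''(v)/2$. For
$0<r\le1$, the ratio $\rho=(v-r\alpha)/v=1-r+ru_+/v$ lies in $(1-r,1]$. As
$p\le4$, it follows that
\[
\frac{f''(v-r\alpha)}{f''(v)}=\rho^{p-2}\ge\rho^2>(1-r)^2 .
\]
Hence $A>f''(v)/4$. Thus $4AB>f''(v)^2/2$, and \eqref{square} gives
$\delta W>-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Papriori}]
Let $\psi=a(U)\phi$ and $D=D[\psi]$. By Lemma \ref{Lsign} and compactness,
$W\ge-2\theta/\delta$ for some $\theta\in(0,1)$. Lemma \ref{Lpoinc} then gives
$\int W\psi^2|U_\xi|\,d\xi\ge-\theta D$. Since $\phi=m\psi$ and
$\phi_\xi=m\psi_\xi+m'U_\xi\psi$, the same lemma gives
\begin{equation}\label{Dcontrols}
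\|\phi_\xi\|^2+G\le CD,\qquad\text{where }G:=\int\phi^2|U_\xi|\,d\xi .
\end{equation}
We also have the trivial bound $G\le C\|\phi\|^2$. Applying it to $G^{1/4}$, and
\eqref{Dcontrols} to $G^{3/4}$, we obtain from \eqref{agmon}
\begin{equation}\label{cubic}
\|\phi\|_{L^\infty}\,G\le\|\phi\|^{1/2}\|\phi_\xi\|^{1/2}\,G^{1/4}\,G^{3/4}
\le C\|\phi\|\,D .
\end{equation}
Lemma \ref{Lenergy} now yields
\[
\tfrac12\dot E\le-\big(1-\theta-C\sqrt E\,\big)D .
\]
Choose $\epsilon_0$ with $C\sqrt{\epsilon_0}\le(1-\theta)/2$. Then \eqref{key}
follows from \eqref{Dcontrols}.
\end{proof}

This completes the proof of Theorem \ref{T1}. Note that we used only the
smallness of $\|\phi_0\|_{L^2}$ and the fact that $u_0$ takes values in $I$.

\section{General fluxes}\label{Sgen}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $L>0$ because $h\not\equiv0$, so the weight \eqref{newweight} is smooth
and positive on $[u_+,u_-]$. Apart from these two properties of $a$, the
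particular flux and weight entered Sections \ref{Smain} and \ref{Sest} only
through Lemmas \ref{Lpoinc} and \ref{Lsign}. It suffices to verify these lemmas
for $m=(1-\Lambda h)/(\delta L)$.

The expression $m''h-mh''$ is linear in $m$ and vanishes for $m=h$. Hence, for
every $\Lambda>0$,
\[
W=-\frac{f''}{2\delta L}\ge-\frac1{2\delta},
\]
which gives Lemma \ref{Lsign}.

For Lemma \ref{Lpoinc}, put
$P=\int m\psi_\xi^2\,d\xi=\int_{u_+}^{u_-}m|h|\,(\Psi')^2\,dv$. By
Cauchy--Schwarz,
\[
\big(\Psi(v_2)-\Psi(v_1)\big)^2\le P\int_{v_1}^{v_2}\frac{a}{|h|}\,dv .
\]
By Fubini's theorem, the right side of \eqref{var} is at most
\[
\frac P\delta\int_{u_+}^{u_-}\frac{qa}{|h|}\,dv
=PL\int_{u_+}^{u_-}\frac{q}{|h|}\,\frac{dv}{1+\Lambda|h|} .
\]
The ratio $q/|h|$ is bounded because $h'(u_\pm)\ne0$. So the last integral tends
to zero as $\Lambda\to\infty$, by dominated convergence. For large $\Lambda$ the
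bound is at most $\delta P/2$, which gives Lemma \ref{Lpoinc}.
\end{proof}

\section{Appendix: the constant in the decay estimate}

We justify Remark \ref{Rdecay}. Whatever the value of $C_*>0$, the bound printed
in \cite{VWZ} would imply $\|\phi(t)\|\le t^{-1/4}$ for all $t>0$. We show that
this fails for widely spread data.

Fix $\chi\in C_c^\infty(\RR)$ with $\|\chi\|=1$, and fix $\epsilon>0$ with
$\epsilon\|\chi\|_{H^1}<\epsilon^*$. For $\ell\ge1$, let
$\chi_\ell(\xi)=\ell^{-1/2}\chi(\xi/\ell)$ and $\phi_0=\epsilon\chi_\ell$. Then
$\phi_0\in L^1$ and $\|\phi_0\|_{H^1}<\epsilon^*$. Test \eqref{pert} against
$\chi_\ell$ and move all derivatives of $\phi$ onto $\chi_\ell$. By \eqref{Xdot}
and \eqref{global},
\[
\Big|\frac d{dt}\int\phi\,\chi_\ell\,d\xi\Big|
\le C\big(\|\partial_\xi\chi_\ell\|+\|\partial_\xi^2\chi_\ell\|
+\|\chi_\ell\|_{L^\infty}\big)\le C\ell^{-1/2},
\]
with $C$ independent of $\ell$. Therefore
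\[
\|\phi(t)\|\ge\int\phi(t)\chi_\ell\,d\xi\ge\epsilon-Ct\ell^{-1/2}.
\]
At $t=(2/\epsilon)^4$ and for large $\ell$, the right side exceeds
$\epsilon/2=t^{-1/4}$.

\end{document}
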